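# The order of integrability breaking and the onset of level repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that perturbations which preserve integrability to first order delay the onset of Wigner–Dyson statistics in finite spin chains. We prove a lower bound on the crossover coupling whose exponent depends on the order of the breaking. We consider the XXZ chain of length $L$ at any anisotropy, in a symmetry sector of dimension $D$, and average over the coefficient of one higher charge in an arbitrarily short fixed interval. For a long-range deformation truncated at order $n$, the spacing distribution shows no level repulsion as long as $|g|\ll(L^3D)^{-1/(2n+2)}$. Up to powers of $L$, this is $2^{-L/2}$ for a generic perturbation and $2^{-L/4}$ for a generalised current. No assumption is made on matrix elements or on the unperturbed level statistics.

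## 1 Introduction

Every local charge of an integrable spin chain has an associated current. Pozsgay [1] observed that such a current is the leading term of one of the long-range deformations of Bargheer, Beisert and Loebbert [2]. A chain perturbed by a current therefore keeps its charges to first order in the coupling $g$. This is called weak integrability breaking, and it slows down thermalisation [3]. Surace and Motrunich [4] obtained weak perturbations of any order $n$ by truncating the long-range deformations.

Szász-Schagrin, Pozsgay and Takács [5] showed that the distinction is visible in the level spacing distribution. For gapless XXZ chains with $L\le24$ they fitted a crossover coupling $g_{\rm cr}\propto L^{-2}$ for a current, against $L^{-3}$ for a generic perturbation [6]. In the gapped phases they fitted exponentials with different rates. They asked how the crossover depends on the order of the breaking.

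Later numerical work found a delayed crossover, with various fitted exponents, in other models [7–9]. Weak breaking has also been detected with the adiabatic gauge potential [10]. Bulchandani, Huse and Gopalakrishnan [11] argued that both power laws and exponentials occur asymptotically, depending on the model. These results on the crossover are numerical or heuristic. The proofs known to us concern random matrices, notably the Rosenzweig–Porter model, where a Gaussian perturbation produces level repulsion once its norm exceeds the scale $D^{-1/2}$ [12].

Here we prove, for a deterministic local chain, that

$$g_{\rm cr}\ \ge\ \text{const}\times\big(L^{3/2}\,2^{L}\big)^{-1/(2n+2)},\tag{1.1}$$

where $n=0$ for an arbitrary perturbation and $n=1$ for a current. Comparing operator norms with the level spacing would reach only the square of this scale, up to powers of $L$. In the range covered by (1.1), even the non-integrable remainder of the Hamiltonian can be exponentially larger than the spacing.

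The result has two limitations. It is a lower bound, so it does not show that Wigner–Dyson statistics appears at this scale, and it neither confirms nor refutes the fitted power laws. It also involves an average over a short interval of integrable Hamiltonians, which may be centred on the one used in [5].

Section 2 defines the perturbations and their order. Section 3 states and proves the theorem, and Section 4 contains our conclusions.

## 2 The Hamiltonian and its deformations

### 2.1 Charges and currents

On a ring of $L$ spins $1/2$, let

$$H=Q_2=\sum_{l}\big(s^x_ls^x_{l+1}+s^y_ls^y_{l+1}+\Delta\, s^z_ls^z_{l+1}\big),\qquad\Delta\in\mathbb R .$$

The next charge is $Q_3=\sum_lq_{3,l}$, where

$$q_{3,l}=-\sum_{a,b,c}\varepsilon_{abc}\,\Delta_a\Delta_c\,s^a_{l-1}s^b_ls^c_{l+1},\qquad(\Delta_x,\Delta_y,\Delta_z)=(1,1,\Delta).$$

Let $Q_4$ be the four-site charge, with traceless density. We use the following standard facts [13].

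- $Q_2,Q_3,Q_4$ commute with each other, with $S^z$ and with the global spin flip.
- $Q_\alpha$ has parity $(-1)^\alpha$ under the reflection $l\to-l$.
- $H$ and $Q_4$ are linearly independent, since $Q_4$ contains four-site terms.

Thus $H+\lambda Q_4$ is integrable and has the symmetries of $H$. The currents of $Q_3$ are defined by

$$i[Q_\alpha,q_{3,l}]=j_{\alpha,l}-j_{\alpha,l+1},\qquad J_\alpha=\sum_lj_{\alpha,l}.\tag{2.1}$$

Perturbing $H+\lambda Q_4$ by its own current gives

$$H+\lambda Q_4+g\,(J_2+\lambda J_4).\tag{2.2}$$

At $\lambda=0$ this is the Hamiltonian studied in [5].

### 2.2 The order of a deformation

A *local operator* is the sum of the translates of a Hermitian density of finite range that does not depend on $L$. Local operators and their commutators have norm $O(L)$.

A *deformation* is a pair $(H_g,Q_g)$ of polynomials in $g$ with $H_0=H$ and $Q_0=Q_4$, whose coefficients are local operators commuting with $S^z$ and with the reflection. It defines the Hamiltonians $H_g+\lambda Q_g$. We say that it has *order $n$* if there is a second deformation $(\hat H_g,\hat Q_g)$ such that, for large $L$ and as polynomials in $g$,

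$$H_g-\hat H_g=O(g^{n+1}),\qquad Q_g-\hat Q_g=O(g^{n+1}),\qquad[\hat H_g,\hat Q_g]=O(g^{2n+2}).\tag{2.3}$$

Every deformation has order $0$, as one sees by taking $(\hat H_g,\hat Q_g)=(H,Q_4)$. This covers the next-to-nearest-neighbour benchmark of [5], for which $H_g=H+g\sum_ls^z_ls^z_{l+2}$ and $Q_g=Q_4$.

Higher orders come from the construction of [2,4]. We recall the argument in order to check the symmetries.

**Lemma 1.** *The deformation $(H+gJ_2,\,Q_4+gJ_4)$ has order $1$. For every $n\ge1$, adding suitable terms of orders $g^2,\dots,g^n$ turns it into a deformation of order $n$.*

*Proof.* We work on the infinite chain, where local operators act by commutators on operators of finite support. An expansion in Pauli strings shows that a traceless density acts trivially exactly when it has the form $k_l-k_{l+1}$. Its sum then also vanishes on large rings.

Suppose that series $Q_\alpha(g)$, $\alpha=2,3,4$, are known and commute modulo $g^k$. Then (2.1) has finite-range solutions modulo $g^k$. Define the next coefficients by $\partial_gQ_\alpha=J_\alpha$ modulo $g^k$. Summation by parts gives $J_\alpha=i[Q_\alpha,\mathcal B]$, where $\mathcal B=\sum_ll\,q_{3,l}(g)$. By the Jacobi identity,

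$$\partial_g[Q_\alpha,Q_\beta]=i\big[[Q_\alpha,Q_\beta],\mathcal B\big]=0\pmod{g^k},$$

so the series commute modulo $g^{k+1}$.

At each step choose $q_{3,l}(g)$ to commute with $S^z$ and to be mapped to $-q_{3,-l}(g)$ by the reflection. Then $\mathcal B$ is even, and the new coefficients have the $U(1)$ symmetry and the parity of $Q_\alpha(0)$. The same choice is therefore possible at the next step.

Truncating $(Q_2(g),Q_4(g))$ after $g^n$ and after $g^{2n+1}$ gives the two pairs in (2.3). ∎

Condition (2.3) holds in the same way for the truncation of any long-range deformation with these symmetries, including those of bilocal ($T\bar T$) type [2,4].

## 3 Level spacing distribution of the deformed chain

We use the conventions of [5]. We restrict to the sector with zero momentum, even parity and $S^z=m$, where $m$ is fixed and $L/2+m$ is an integer. Let $D$ be its dimension, and let $E_1\le\dots\le E_D$ be the levels of $H_g+\lambda Q_g$ in it.

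The middle two-thirds of the spectrum run from $k_-=\lceil D/6\rceil$ to $k_+=\lfloor5D/6\rfloor$, with mean spacing $\bar S=(E_{k_+}-E_{k_-})/(k_+-k_-)$. The cumulative spacing distribution and its average over an interval $I\subset[-1,1]$ are

$$F(s;\lambda)=\frac{\#\{k_-\le k<k_+:\ E_{k+1}-E_k\le s\bar S\}}{k_+-k_-},\qquad F_I(s)=\frac1{|I|}\int_IF(s;\lambda)\,d\lambda .$$

A limiting distribution has *level repulsion* if $F(s)=o(s)$ as $s\to0$. The Wigner–Dyson form $1-e^{-\pi s^2/4}$ has this property, as do the exact GOE law and its mixtures over a bounded range of densities. The Poisson law $1-e^{-s}$ does not.

**Theorem.** *For every $\Delta$ there is $c>0$ with the following property. Consider a deformation of order $n$, a number $\theta>0$, and couplings $g=g_L$ with*

$$|g|^{2n+2}\le\frac{\theta}{L^3D}.\tag{3.1}$$

*Then, for every interval $I\subset[-1,1]$ of positive length and every $0<s\le1$,*

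$$\liminf_{L\to\infty}F_I(s)\ \ge\ c\,s-\frac{C\theta}{s\,|I|},\tag{3.2}$$

*where $C$ depends only on the deformation. In particular, $\liminf F_I(s)\ge cs$ whenever $|g|^{2n+2}L^3D\to0$.*

The proof has three ingredients: the macroscopic distribution of the charges, a decoupling of the perturbed Hamiltonian into blocks, and a bound that converts crossings between blocks into small spacings.

Below, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms, all unnormalised. We use Weyl's inequalities and Lidskii's inequality $\sum_k|E_k(X)-E_k(X')|\le\|X-X'\|_1$ for ordered eigenvalues [14].

### 3.1 The integrable chain

The only information we need on the unperturbed spectrum is a central limit theorem. Such results are well known in the full Hilbert space [15], and we verify the version for our sector.

**Lemma 2.** *We have $D\asymp2^LL^{-3/2}$. For real $x,y$, the eigenvalue distribution of $(xH+yQ_4)/\sqrt L$ in the sector tends to a centred Gaussian. Its variance is a positive definite quadratic form in $(x,y)$.*

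*Proof.* The projector onto the sector is $\Pi_m(2L)^{-1}\sum_\gamma\gamma$. Here $\Pi_m$ fixes $S^z=m$, and $\gamma$ runs over the rotations and reflections of the ring.

If $\gamma\ne1$, it has at most $L/2+1$ cycles. For a Pauli string $O$, a spin configuration contributes to $\operatorname{Tr}(\Pi_m\gamma O)$ only if $\gamma$ undoes the flips made by $O$. This leaves at most one free spin per cycle, so $|\operatorname{Tr}(\Pi_m\gamma O)|\le2^{L/2+1}$.

It follows that $D\sim(2L)^{-1}\binom{L}{L/2+m}$. It also follows that each fixed moment can be computed, up to exponentially small errors, with the normalised trace $\langle\cdot\rangle$ at $S^z=m$.

Only products of $\sigma^z$ have non-zero expectation. If $Z_k$ is such a product on $k$ distinct sites, then $\binom Lk\langle Z_k\rangle$ is the coefficient of $t^k$ in $(1+t)^{L/2+m}(1-t)^{L/2-m}$. This polynomial equals $(1-t^2)^{L/2-|m|}(1\pm t)^{2|m|}$, so

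$$\langle Z_k\rangle=O(L^{-\lceil k/2\rceil}).$$

Write $xH+yQ_4=\sum_{\rho,l}c_\rho O_{\rho,l}$, where $\rho$ labels distinct translation classes of Pauli strings. Expand the $p$-th power, and group the strings in each term into connected clusters of overlapping supports.

In a non-vanishing term, an isolated string must be a product of $\sigma^z$. It has at least two factors, by tracelessness and spin-flip symmetry. The resulting factor $O(1/L)$ compensates its $L$ possible positions. Terms with $u$ clusters of size at least two therefore contribute $O(L^u)$.

The order $L^{p/2}$ is reached only when all clusters are pairs. The two strings in each pair must coincide, since otherwise the term vanishes or gains another factor $O(1/L)$. The normalised moments thus tend to those of a Gaussian of variance $\sum_\rho c_\rho^2$. This form is positive definite by linear independence. ∎

### 3.2 The perturbed system: decoupling into blocks

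As noted in [5], second-order perturbation theory for individual levels fails near crossings. We compare counting functions instead. The tools are a Birman–Schwinger argument and spectral averaging [16].

Let $A,B$ be commuting Hermitian $D\times D$ matrices with joint eigenvalues $(a_i,b_i)$. Let $W_0,W_1$ be arbitrary Hermitian matrices, and put

$$\mathsf H(\lambda)=A+W_0+\lambda(B+W_1).$$

Assume that $\|A\|,\|B\|\le\Lambda$ and $\|W_0\|,\|W_1\|\le\epsilon$, with $\Lambda\ge1$ and $0<\epsilon\le1/8$.

For $\tau\in[0,1)$ and $\nu\in\mathbb Z$, let $P_\nu$ be the spectral projector of $B$ for $[\tau+\nu,\tau+\nu+1)$. Define $\tilde B$ by moving each $b_i$ in this interval to the nearest point $\tilde b_i$ of $[\tau+\nu+2\epsilon,\ \tau+\nu+1-2\epsilon]$. The decoupled Hamiltonian is

$$\mathsf H^d(\lambda)=\sum_\nu P_\nu\big(A+W_0+\lambda(\tilde B+W_1)\big)P_\nu .$$

**Proposition 3.** *There is a choice of $\tau$ for which the ordered levels $E_k$ of $\mathsf H$ and $E^d_k$ of $\mathsf H^d$ satisfy*

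$$\int_{-1}^1\frac1D\sum_k|E_k(\lambda)-E_k^d(\lambda)|\,d\lambda\ \le\ \Gamma:=C_0\,\epsilon^2\log^2(\Lambda/\epsilon),\tag{3.3}$$

*where $C_0$ is a universal constant.*

The mean shift is thus of the golden-rule order $\epsilon^2$, up to logarithms, however small the level spacing is.

*Proof.* **Step 1: choice of the blocks.** In a joint eigenbasis of $A$ and $B$, set

$$\Sigma=\sum_{t=0,1}\ \sum_{i,j\ \text{in different blocks}}\frac{|(W_t)_{ij}|^2}{|b_i-b_j|}.$$

For uniformly distributed $\tau$, the probability that $i$ and $j$ lie in different blocks is at most $|b_i-b_j|$. The mean of $\Sigma$ is therefore at most $\|W_0\|_2^2+\|W_1\|_2^2\le2D\epsilon^2$.

Each $b_i$ is moved with probability at most $4\epsilon$, and by at most $2\epsilon$. Hence we can fix $\tau$ so that

$$\Sigma+\|\tilde B-B\|_1\le10D\epsilon^2.\tag{3.4}$$

Let $\tilde{\mathsf H}=\mathsf H+\lambda(\tilde B-B)$. By Lidskii's inequality, replacing $\mathsf H$ with $\tilde{\mathsf H}$ changes the left side of (3.3) by at most $20\epsilon^2$. Moreover,

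$$\tilde{\mathsf H}=\mathsf H^d+Y,\qquad Y=Y_0+\lambda Y_1,$$

where $Y_t$ is the part of $W_t$ that connects different blocks.

**Step 2: counting functions.** Fix $\lambda$, and let $\tilde N(E)$ and $N^d(E)$ count the levels below $E$ of the two matrices. Put $\eta=\epsilon^2$ and

$$R=\big((\mathsf H^d-E)^2+\eta^2\big)^{1/2},\qquad U=\operatorname{sgn}(\mathsf H^d-E),\qquad K_E=R^{-1/2}YR^{-1/2},$$

with $\operatorname{sgn}0=1$. Let $N(E)$ be the number of negative eigenvalues of $UR+Y$. Since $\|UR-(\mathsf H^d-E)\|\le\eta$,

$$\tilde N(E-\eta)\le N(E)\le\tilde N(E+\eta).$$

We have $UR+Y=R^{1/2}(U+K_E)R^{1/2}$. By Sylvester's law of inertia, $N(E)$ is also the number of negative eigenvalues of $U+K_E$.

Split $K_E$ spectrally into a part of norm less than one and a part of rank at most $\|K_E\|_2^2$. Adding the first part to $U$ does not change its inertia. The second changes the number of negative eigenvalues by at most its rank. Hence $|N(E)-N^d(E)|\le\|K_E\|_2^2$. Integrating over $E$ gives

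$$\sum_k|\tilde E_k-E_k^d|=\int|\tilde N-N^d|\,dE\ \le\ 2\eta D+\int\|K_E\|_2^2\,dE.\tag{3.5}$$

Let $\mathcal L(\lambda)=[\mathsf H^d(\lambda),\,\cdot\,]$, acting on matrices with the Hilbert–Schmidt product. Evaluating the last integral in an eigenbasis of $\mathsf H^d$, we find

$$\int\|K_E\|_2^2\,dE=\langle Y,\phi(\mathcal L)Y\rangle\le2\sum_{t=0,1}\langle Y_t,\phi(\mathcal L)Y_t\rangle,\tag{3.6}$$

where

$$\phi(\omega)=\int\frac{du}{\sqrt{u^2+\eta^2}\,\sqrt{(u+\omega)^2+\eta^2}} .$$

For $|\lambda|\le1$ we have $\|\mathcal L\|\le5\Lambda$, so we may set $\phi=0$ outside $[-5\Lambda,5\Lambda]$. Treating $|u|\le10\Lambda$ and $|u|>10\Lambda$ separately then gives

$$\Phi:=\int\phi(\omega)\,d\omega\le4\operatorname{arsinh}^2(15\Lambda/\eta)+4 .\tag{3.7}$$

**Step 3: averaging over $\lambda$.** For $\nu>\mu$, the space of matrices $X=P_\nu XP_\mu$ is invariant under $\mathcal L$. On this space $\mathcal L(\lambda)=\mathcal L(0)+\lambda\mathcal V$, with

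$$\mathcal VX=V_\nu X-XV_\mu,\qquad V_\nu=P_\nu(\tilde B+W_1)P_\nu .$$

The operator $\mathcal V$ differs by at most $2\epsilon$ in norm from multiplication of $X_{ij}$ by $\tilde b_i-\tilde b_j$. By construction,

$$\tilde b_i-\tilde b_j\ge\max(4\epsilon,\ b_i-b_j-4\epsilon)\ge\tfrac12(b_i-b_j).$$

So $\mathcal V$ dominates multiplication by $\frac12(\tilde b_i-\tilde b_j)$, and hence by $\frac14(b_i-b_j)$. It is positive, and

$$\langle X,\mathcal V^{-1}X\rangle\le4\sum_{i,j}\frac{|X_{ij}|^2}{b_i-b_j}.\tag{3.8}$$

For positive $\mathcal V$, the spectral averaging identity reads

$$\int_{\mathbb R}\langle X,\phi(\mathcal L(0)+\lambda\mathcal V)X\rangle\,d\lambda=\Phi\,\langle X,\mathcal V^{-1}X\rangle.\tag{3.9}$$

To verify it, take $\operatorname{Im}\zeta>0$ and write

$$(\mathcal L(\lambda)-\zeta)^{-1}=\mathcal V^{-1/2}(T+\lambda)^{-1}\mathcal V^{-1/2},\qquad T=\mathcal V^{-1/2}(\mathcal L(0)-\zeta)\mathcal V^{-1/2}.$$

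The spectrum of $T$ lies in the lower half-plane, so the symmetric integral of $(T+\lambda)^{-1}$ over the real line equals $i\pi$. The spectral measure of $X$, integrated over $\lambda$, therefore has the constant Poisson integral $\langle X,\mathcal V^{-1}X\rangle$. It must be that multiple of Lebesgue measure, which is (3.9).

The blocks with $\nu<\mu$ contribute equally, because $Y_t$ is Hermitian and $\phi$ is even. By (3.8) and (3.9), the integral of (3.6) over $|\lambda|\le1$ is at most $8\Phi\Sigma$. Together with (3.4), (3.5) and (3.7), this proves (3.3). ∎

### 3.3 Level crossings and small spacings

Levels in different blocks of $\mathsf H^d$ cross freely, as they do in commuting families [17]. Counting crossings does not immediately bound the spacing distribution, since many crossings might occur at nearly the same point. A Vitali covering argument deals with this.

**Lemma 4.** *Let $f_1,\dots,f_M$ be $V$-Lipschitz functions on an interval $I$. Suppose that at least $\mathcal X$ pairs of them meet somewhere in $I$. Let $G_\delta(\lambda)$ be the number of gaps of size at most $\delta$ between consecutive ordered values $f_i(\lambda)$. If $M\delta\le V|I|$, then*

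$$\int_IG_\delta(\lambda)\,d\lambda\ge\frac{\delta\,\mathcal X}{648\,V}.$$

*Proof.* Rescale $\lambda$ so that $V=1$, and choose one meeting point $p=(\lambda_p,E_p)$ for each pair. Let $\mathcal N(p,r)$ be the number of indices $i$ with $|f_i(\lambda_p)-E_p|\le r$.

Call $r$ *heavy* if $\mathcal N(p,r)\ge1+8r/\delta$. The radius $\delta/8$ is heavy, and every heavy radius is at most $M\delta/8\le|I|/8$. Let $r_p$ be the largest heavy radius of the form $2^k\delta/8$ with $k\ge0$. Attach to $p$ the box

$$|\lambda-\lambda_p|\le r_p,\qquad|E-E_p|\le2r_p .$$

At each $\lambda\in I$ in its range, the box contains at least $1+8r_p/\delta$ of the values. At most $4r_p/\delta$ of the gaps between them exceed $\delta$, so at least $4r_p/\delta$ do not. This range of $\lambda$ has length at least $r_p$. The gaps inside the box thus contribute at least $4r_p^2/\delta$ to the integral.

Go through the boxes in order of decreasing size, keeping each one that is disjoint from those already kept. The box of any point $p'$ then meets a kept box, centred at some $p$, with $r_p\ge r_{p'}$. Assign the pair meeting at $p'$ to this kept box. Both of its curves satisfy $|f_i(\lambda_p)-E_p|\le6r_p$.

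The radius $8r_p$ is not heavy, so $\mathcal N(p,8r_p)\le72r_p/\delta$. At most $\frac12(72r_p/\delta)^2$ pairs are therefore assigned to the box. Summing over the kept boxes, which are disjoint,

$$\mathcal X\le2592\sum_p\frac{r_p^2}{\delta^2},\qquad\int_IG_\delta\,d\lambda\ge4\sum_p\frac{r_p^2}{\delta}.$$

The claim follows. ∎

### 3.4 Volume dependence of the crossover coupling

We now prove the Theorem. We divide all energies by $\sqrt L$, which does not affect $F$. Throughout, $\theta$, $s$ and $I$ are fixed and $L$ is large.

**Reduction to a commuting pair.** We use the optimal form of Lin's theorem, due to Kachkovskiy and Safarov [18]. It states that for any Hermitian matrices $X,Y$ there are commuting Hermitian matrices $A,B$ with

$$\|X-A\|+\|Y-B\|\le C_{\rm KS}\,\|[X,Y]\|^{1/2},\tag{3.10}$$

where $C_{\rm KS}$ is independent of the matrices and of their dimension.

Apply this to the restrictions of $\hat H_g/\sqrt L$ and $\hat Q_g/\sqrt L$ to the sector. By (2.3), their commutator has norm $O(|g|^{2n+2})$, and they are within $O(\sqrt L\,|g|^{n+1})$ of $H_g/\sqrt L$ and $Q_g/\sqrt L$. Using (3.1), we find that $(H_g+\lambda Q_g)/\sqrt L$ has the form $\mathsf H(\lambda)$ of Section 3.2 with

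$$\Lambda=O(\sqrt L),\qquad\epsilon=C_1\sqrt{\theta/(L^2D)} .$$

Since $\log(\Lambda/\epsilon)\le L$ for large $L$, Proposition 3 applies with

$$D\,\Gamma\le C_0C_1^2\,\theta.\tag{3.11}$$

**Macroscopic distribution.** The coupling is exponentially small, so $A$ and $B$ are within $o(1)$ in norm of $H/\sqrt L$ and $Q_4/\sqrt L$. By Lemma 2, Weyl's inequality and the Cramér–Wold theorem, the distribution of the points $(a_i,b_i)$ tends to a non-degenerate centred Gaussian in the plane.

Let $v(\lambda)$ be the standard deviation of $a+\lambda b$ under this law, and let $z$ be the $5/6$ quantile of the standard normal distribution. Then $E_{k_\pm}\to\pm zv(\lambda)$, uniformly for $|\lambda|\le1$. Put

$$w=\tfrac12z\min_{|\lambda|\le1}v(\lambda)>0 .$$

For large $L$, the window $|E|\le3w/2$ lies inside the middle two-thirds of the spectrum, and $\bar S\ge4w/D$. Set

$$x=s\min(1,2w),\qquad\delta=x/D,$$

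so that $2\delta\le s\bar S$.

**Small gaps of $\mathsf H^d$.** Let $G(\lambda)$ count the consecutive gaps of $\mathsf H^d(\lambda)$ that have size at most $\delta$ and lie in $[-w,w]$. We claim that

$$\int_IG(\lambda)\,d\lambda\ge c_1\,x\,|I|\,D,\tag{3.12}$$

where $c_1>0$ depends only on $\Delta$. By subdividing $I$, we may assume that $I=[\lambda_0-\ell,\lambda_0+\ell]$ with $\ell\le w/8$.

The spectrum of $V_1$ on its block lies in $[1,3]$, and that of $V_{-3}$ lies in $[-3,-1]$. The ordered levels of block $1$ therefore have slopes in $[1,3]$, and those of block $-3$ have slopes in $[-3,-1]$. At $\lambda_0$, the levels of each block can be matched to within $4\epsilon$ with the numbers $a_i+\lambda_0b_i$ of that block.

Consider the energies $e_r=10r\ell$, for integers $0\le r\le w/(20\ell)$. Whatever the value of $\tau$, the $b$-interval of each of the two blocks contains an open interval between consecutive multiples of $1/2$. Together with the condition $|a+\lambda_0b-e_r|<\ell/2$, such an interval defines a parallelogram of area $\ell/2$.

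There are finitely many of these parallelograms. They all lie in the set $|a|\le w+3$, $|b|\le3$, on which the Gaussian density is bounded below. Hence there is $\kappa\in(0,1]$, depending only on $\Delta$, such that for large $L$ each of the two blocks has at least $\kappa\ell D$ levels within distance $\ell$ of each $e_r$ at $\lambda_0$.

For each $r$, select $\lceil\kappa\ell D\rceil$ such levels from each block. A rising and a falling level in this group differ by at most $2\ell$ at $\lambda_0$, and their relative slope is at least $2$. They therefore meet in $I$.

We can apply Lemma 4 to the group with $V=3$ and $\mathcal X=(\kappa\ell D)^2$, because $M\delta\le3\ell x\le V|I|$. The integral of its number of small gaps is at least $\kappa^2\ell^2xD/1944$.

Throughout $I$, the group stays within $4\ell$ of $e_r$. Different groups thus occupy disjoint parts of $[-w,w]$, and there are at least $w/(20\ell)$ groups. Inserting the remaining levels cannot reduce the number of gaps of size at most $\delta$. Summing over the groups proves (3.12).

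**Small gaps of $\mathsf H$.** Call an index $k$ *bad* if $|E_k-E_k^d|>\delta/2$. By (3.3), the integral over $I$ of the number of bad indices is at most $2D\Gamma/\delta$. Each bad index affects at most two gaps.

Every other gap counted by $G$ gives a gap of $\mathsf H$ of size at most $2\delta\le s\bar S$, lying in the middle two-thirds of the spectrum. Therefore

$$(k_+-k_-)\,|I|\,F_I(s)\ \ge\ c_1x|I|D-\frac{4D\,(D\Gamma)}{x}.$$

Since $(k_+-k_-)/D\to2/3$, the bound (3.11) gives (3.2). The last assertion of the Theorem follows by letting $\theta\to0$. ∎

**Corollary.** *Suppose that, along a sequence of couplings $g_L$, the distribution $F_I$ converges to a law with level repulsion. For a deformation of order $n$ there is then $\gamma>0$ such that, for all large $L$,*

$$|g_L|\ge\gamma\,\big(L^{3/2}2^L\big)^{-1/(2n+2)}.$$

*Proof.* Choose a continuity point $s\le1$ of the limiting law at which $F(s)<cs/2$, and put $\theta=cs^2|I|/(2C)$. If (3.1) held for infinitely many $L$, then (3.2) along these lengths would give $F(s)\ge cs/2$. So (3.1) fails for all large $L$. Finally, $L^3D\asymp L^{3/2}2^L$. ∎

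This is the precise meaning of (1.1). By Lemma 1 it gives the following hierarchy.

| Perturbation | Order | No level repulsion for $\lvert g\rvert\ll$ |
|---|---|---|
| arbitrary deformation | $0$ | $L^{-3/4}\,2^{-L/2}$ |
| current, Eq. (2.2) | $1$ | $L^{-3/8}\,2^{-L/4}$ |
| long-range deformation truncated after $g^n$ | $n$ | $(L^{3/2}2^L)^{-1/(2n+2)}$ |

The constant $c$ does not depend on $I$. In these ranges, a diagonal argument therefore allows $I$ to shrink to the point $\lambda=0$, provided that it does so slowly enough with $L$.

**Optimality of the general estimate.** After the reduction to a commuting pair, the proof used only two properties. The joint distribution of the pair has a limit whose density is bounded below on a fixed region, and $D\epsilon^2\log^2(\Lambda/\epsilon)$ is small. The second condition cannot be relaxed beyond the logarithm.

To see this, take a single spin $j$, so that $D=2j+1$, and let $X=10S^x/j$ and $Y=10S^y/j$. Then $\|[X,Y]\|=100/j$. By (3.10), the pair is within $O(D^{-1/2})$ of a commuting pair. The joint distribution of that pair tends to the planar projection of the uniform measure on a sphere of radius $10$, whose density is bounded below on the required region.

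Nevertheless, $X+\lambda Y$ has equally spaced levels for every $\lambda$, so $F_I(s)=0$ for all $s<1$. A better exponent for the XXZ chain would thus require information beyond the norm of the remainder and the macroscopic distribution of the charges.

## 4 Conclusions

We have proved that level repulsion is absent in deformed XXZ chains up to a coupling determined by the order of integrability breaking. The mechanism is that an order-$n$ deformation lies within $O(Lg^{n+1})$ of an exactly commuting family. On average over that family, the remainder couples states with macroscopically different charges only at second order. Their levels keep crossing, on the scale of the mean spacing, as long as $g^{2n+2}$ is small compared with $1/D$, up to powers of $L$.

The bound holds at every anisotropy, in the gapless and gapped phases alike. Its exponential rate for the current is half of that for a generic perturbation. For comparison, the decay constants fitted in [5] for the generic and the current perturbation have ratios of about $2.8$ and $2.2$ in the gapped phases, and the powers fitted in the gapless phase have a ratio of about $1.6$.

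Two questions remain open. The first is to prove a matching upper bound, which would require establishing level repulsion for a specific local chain. The second is to remove the average over $\lambda$. We also note that (2.3) asks for the deformation to be extendable beyond order $n$. Our argument gives no gain over the generic exponent for deformations that are obstructed at second order, such as those of [8].
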